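\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cl}{c\ell}
\newcommand{\tcl}{\widetilde{c\ell}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[A Short Proof of the Uniqueness Theorem]{A Short Proof of the Uniqueness Theorem for Gysin Coherent Characteristic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Banagl and Wrazidlo that a Gysin coherent characteristic class is determined, on subvarieties of Grassmannians, by its cohomological part and its genus.
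The Gysin axiom is applied only to the Grassmannian of a hyperplane.
A tensor product embedding converts the class of this submanifold into any prescribed monomial in the tautological Chern classes, and this replaces all the intersection theory of Schubert varieties in the original argument.
The same embedding extends the theorem to every smooth projective ambient variety whose rational cohomology is algebraic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We prove the uniqueness theorem for Gysin coherent characteristic classes of singular varieties from elementary properties of Chern classes.

Gysin coherent classes were introduced by Banagl and Wrazidlo \cite{bw}.
Such a class $\cl = (\cl^{\ast}, \cl_{\ast})$ attaches a cohomology class $\cl^{\ast}(f) \in H^{\ast}(M;\QQ)$ to each closed inclusion $f \colon M \to W$ of smooth varieties, and a homology class $\cl_{\ast}(i) \in H_{\ast}(W;\QQ)$ to each inclusion $i \colon X \to W$ of a compact, possibly singular subvariety.
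The principal axiom is the formula
\[
f^{!}\cl_{\ast}(i) = \cl^{\ast}(f) \cap \cl_{\ast}(M \cap X \subset M)
\]
for $M$ transverse to $X$.
The other axioms concern products and changes of the ambient variety (see Definition \ref{def coherent}).
The degree of the zero-dimensional part of $\cl_{\ast}$ is called the genus and is written $|\cl_{\ast}|$.
The model is the $L$-class of Goresky and MacPherson \cite{gm}, whose genus is the signature and whose Gysin formula is due to Banagl \cite{banagl}.

\begin{thm}[Uniqueness Theorem, {\cite[Theorem 1.1]{bw}}]\label{thm intro}
Two Gysin coherent characteristic classes $\cl$ and $\tcl$ with $\cl^{\ast} = \tcl^{\ast}$ and $|\cl_{\ast}| = |\tcl_{\ast}|$ satisfy $\cl_{\ast}(i) = \tcl_{\ast}(i)$ whenever $i \colon X \to G$ is the inclusion of a compact irreducible subvariety of a Grassmannian.
\end{thm}

We prove the more general form \cite[Theorem 6.4]{bw}, in which the Gysin formula is assumed only for a family $\cX$ of inclusions (see Theorem \ref{thm main}).
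Our construction also gives the following extension.

\begin{cor}\label{cor intro}
In Theorem \ref{thm intro}, the Grassmannian may be replaced by any smooth irreducible projective variety whose rational cohomology is spanned by classes of algebraic cycles, for example by a generalized flag variety.
\end{cor}

Banagl, Sch\"urmann and Wrazidlo \cite{bsw} applied the general form to the family of Cohen-Macaulay subvarieties.
They deduced that the equality $L_{\ast} = IT_{1\ast}$, conjectured by Brasselet, Sch\"urmann and Yokura \cite{bsy}, holds for Schubert varieties in Grassmannians.
Many further cases of this conjecture were obtained by Aligholi, Maxim and Sch\"urmann \cite{ams}.
For the axiomatic uniqueness theorem itself, the only earlier proof that we know is the one in \cite{bw}.

In projective space, uniqueness follows by taking general linear sections, as noted in \cite{bw}; compare Aluffi's formula \cite{aluffi} for the Chern-Schwartz-MacPherson class.
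In a general Grassmannian, the smooth Schubert varieties do not span the homology.
Banagl and Wrazidlo overcome this by multiplying $X$ with an auxiliary variety, embedding the product in a larger Grassmannian, and applying the Gysin formula there, working downwards from the top degree.
We take this strategy from them.
Their auxiliary variety is a Schubert variety, their embedding is by direct sums, and they intersect with the regular part of a Schubert variety that is in general singular.
They must therefore locate and avoid its singular set, show independence of several choices, and evaluate a triple intersection of Schubert classes \cite[Sections 4, 5 and 7]{bw}.

These steps disappear if one multiplies by projective spaces and embeds by \emph{tensor} products,
\[
(P, \ell_{1}, \dots, \ell_{s}) \longmapsto (P \otimes \ell_{1}) \oplus \dots \oplus (P \otimes \ell_{s}).
\]
It then suffices to intersect with the smooth variety of subspaces of a hyperplane.
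Its class is a top Chern class, and integration over the projective spaces turns it into any desired Chern monomial on $G$ (Lemma \ref{lem tensor}).
Writing Chern polynomials as push-forwards along projective bundles is a classical device; see \cite[Chapter 3]{fulton}, and the work of Koll\'ar and Voisin \cite{kv} for its use in smoothing cycles.

The proof consists of Lemmas \ref{lem tensor} and \ref{lem hyperplane} and the argument following the latter.
It uses nothing from \cite{bw} except the definitions.
Sections \ref{sec ambient} and \ref{sec example} are supplements: they contain the proof of Corollary \ref{cor intro} and a sample computation.

\medskip
\textbf{Notation.}
Varieties are complex, quasiprojective and pure-dimensional, and may be reducible.
Intersections are set theoretic.
Homology and cohomology have rational coefficients.
We write $\varepsilon_{\ast}$ for the augmentation and $\langle \xi, x \rangle = \varepsilon_{\ast}(\xi \cap x)$ for the Kronecker product.
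If $f \colon M \to W$ is a closed inclusion of smooth varieties of complex codimension $c$, then $f^{!} \colon H_{\ast}(W) \to H_{\ast-2c}(M)$ is the Gysin map, given by cap product with the Thom class of the normal bundle.

\section{Preliminaries on Grassmannians}\label{sec grass}

Let $V$ be a complex vector space of finite dimension and let $0 < k \leq \dim V$.
Let $G = G_{k}(V)$ be the Grassmannian of $k$-dimensional subspaces of $V$, and let $E$ be the dual of its tautological subbundle.
We write $\PP(V) = G_{1}(V)$.

\subsection{Chern Classes}
We need two standard facts.
First, the ring $H^{\ast}(G)$ is generated by $c_{1}(E), \dots, c_{k}(E)$ (see e.g.\ \cite[Proposition 23.2]{bt}).

Second, suppose that $k < \dim V$ and let $H = \ker \lambda$ be a hyperplane in $V$.
Then $M = G_{k}(H)$ is a smooth irreducible Schubert subvariety of $G$ of codimension $k$.
It is the transverse zero locus of the section $P \mapsto \lambda|_{P}$ of $E$, so its Poincar\'e dual is $c_{k}(E)$ (see e.g.\ \cite[Proposition 12.8]{bt}).
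Hence the inclusion $f \colon M \to G$ satisfies
\begin{equation}\label{eq euler}
f_{\ast} f^{!} x = c_{k}(E) \cap x, \qquad x \in H_{\ast}(G).
\end{equation}

\subsection{Tensor Products in Ambient Grassmannians}
Given nonzero complex vector spaces $U_{1}, \dots, U_{s}$ of finite dimension, $s \geq 1$, set
\[
Z = \PP(U_{1}) \times \dots \times \PP(U_{s}), \qquad
G' = G_{ks}\Big(\bigoplus_{t=1}^{s} V \otimes U_{t}\Big).
\]
Let $E'$ be the dual tautological bundle of $G'$, and let $\cO_{t}(1)$ be that of $\PP(U_{t})$.
We omit pullbacks along projections from the notation.

\begin{lemma}\label{lem tensor}
The map
\[
\phi \colon G \times Z \to G', \qquad \phi(P, \ell_{1}, \dots, \ell_{s}) = \bigoplus_{t=1}^{s} P \otimes \ell_{t},
\]
is a closed embedding, and $\phi^{\ast}E' = \bigoplus_{t} E \otimes \cO_{t}(1)$.
If $\dim \PP(U_{t}) = k - a_{t}$ with $1 \leq a_{t} \leq k$ for all $t$, then
\begin{equation}\label{eq monomial}
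\langle c_{ks}(E'), \phi_{\ast}(x \times [Z]) \rangle = \langle c_{a_{1}}(E) \cdots c_{a_{s}}(E), x \rangle, \qquad x \in H_{\ast}(G).
\end{equation}
\end{lemma}

\begin{proof}
The spaces $\bigoplus_{t} P \otimes \ell_{t}$ form an algebraic subbundle of a trivial bundle on $G \times Z$, with dual $\bigoplus_{t} E \otimes \cO_{t}(1)$.
Thus $\phi$ is a morphism and $\phi^{\ast}E'$ is as stated.
The map $\phi$ is injective because the subspace $P \otimes \ell_{t} \subset V \otimes U_{t}$ determines $P$ and $\ell_{t}$.
It has constant rank because it is equivariant under $GL(V) \times \prod_{t} GL(U_{t})$, which acts transitively on $G \times Z$.
It is therefore an injective immersion of a projective manifold, and so a closed embedding.

With $h_{t} = c_{1}(\cO_{t}(1))$, the Whitney formula and the splitting principle give
\[
\phi^{\ast}c_{ks}(E') = \prod_{t=1}^{s} c_{k}(E \otimes \cO_{t}(1)) = \prod_{t=1}^{s} \Big( \sum_{q=0}^{k} c_{q}(E)\, h_{t}^{k-q} \Big).
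\]
Evaluation on $[Z]$ extracts the coefficient of $\prod_{t} h_{t}^{k-a_{t}}$, which is $\prod_{t} c_{a_{t}}(E)$.
\end{proof}

\section{Gysin Coherent Characteristic Classes}\label{sec coherent}

We recall the setting of \cite[Section 6]{bw}.
Fix a family $\cX$ of inclusions of compact irreducible subvarieties in smooth varieties, subject to the following conditions.
\begin{itemize}
\item[(X1)] It contains the inclusions of Schubert varieties in Grassmannians.
\item[(X2)] It is closed under products $i \times i'$.
\item[(X3)] It is closed under isomorphisms of pairs $(W, X) \cong (W', X')$.
\item[(X4)] If it contains $X \to M$, and $M$ is a smooth closed subvariety of a smooth variety $W$, then it contains $X \to W$.
\end{itemize}
A notion of \emph{$\cX$-transversality} is a symmetric relation between the closed irreducible subvarieties of each smooth variety, such that the following hold.
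\begin{itemize}
\item[(T1)] Transverse subvarieties intersect properly: their intersection, if nonempty, has pure codimension equal to the sum of their codimensions.
\item[(T2)] If $X \to G_{k}(V)$ and $X' \to G_{k}(V)$ belong to $\cX$, then $X$ and $g \cdot X'$ are transverse for all $g$ in a subset of $GL(V)$ that is open and dense in the complex topology.
\item[(T3)] Transversality persists on restriction to an open subset that meets both subvarieties.
\end{itemize}

\begin{defn}[{\cite[Definition 6.2]{bw}}]\label{def coherent}
Let $W$ range over smooth varieties, $f \colon M \to W$ over inclusions of smooth closed subvarieties, and $i \colon X \to W$ over inclusions of compact subvarieties.
A \emph{Gysin coherent characteristic class with respect to $\cX$} consists of classes
\[
\cl^{\ast}(f) \in H^{\ast}(M), \qquad \cl_{\ast}(i) = \sum_{p=0}^{2 \dim X} \cl_{p}(i), \quad \cl_{p}(i) \in H_{p}(W),
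\]
where $\cl^{\ast}(f)$ has constant term $1$ and $\cl_{2\dim X}(i)$ is the fundamental class of $X$ in $W$, satisfying four axioms.
\begin{enumerate}
\item[(A1)] \emph{(Multiplicativity)} $\cl_{\ast}(i \times i') = \cl_{\ast}(i) \times \cl_{\ast}(i')$.
\item[(A2)] \emph{(Isomorphism invariance)} Isomorphisms of pairs $(W,M) \cong (W',M')$ preserve $\cl^{\ast}$, and isomorphisms of pairs $(W,X) \cong (W',X')$ preserve $\cl_{\ast}$.
\item[(A3)] \emph{(Naturality)} If $X \subset M$, then $f_{\ast}\cl_{\ast}(X \to M) = \cl_{\ast}(X \to W)$.
\item[(A4)] \emph{(Gysin restriction)} For some notion of $\cX$-transversality, one has
\[
f^{!}\cl_{\ast}(i) = \cl^{\ast}(f) \cap \cl_{\ast}(j), \qquad j \colon M \cap X \to M,
\]
whenever $i \in \cX$ and $M$ is irreducible and transverse to $X$.
\end{enumerate}
The \emph{genus} is the function $|\cl_{\ast}| = \varepsilon_{\ast}\cl_{\ast}$.
\end{defn}

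Both $\cl_{\ast}$ and its genus are defined on all inclusions of compact subvarieties, whether or not they lie in $\cX$.
The class of the empty subvariety is zero.

Let $i \colon X \to W$ be in $\cX$, and let $\phi \colon W \to W'$ be a closed embedding of smooth varieties.
We write $\phi i$ for the inclusion $\phi(X) \to W'$.
Since $\phi$ is an isomorphism followed by a closed inclusion, (X3), (X4), (A2) and (A3) give
\begin{equation}\label{eq push}
\phi i \in \cX \qquad \text{and} \qquad \cl_{\ast}(\phi i) = \phi_{\ast}\cl_{\ast}(i).
\end{equation}

\begin{thm}[Uniqueness Theorem, {\cite[Theorem 6.4]{bw}}]\label{thm main}
Suppose that $\cl$ and $\tcl$ are Gysin coherent with respect to $\cX$, and that $\cl^{\ast} = \tcl^{\ast}$ and $|\cl_{\ast}| = |\tcl_{\ast}|$.
Then $\cl_{\ast}(i) = \tcl_{\ast}(i)$ for every $i \in \cX$ whose target is a Grassmannian.
\end{thm}

The two classes may satisfy (A4) for different notions of transversality.
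When no family is mentioned, $\cX$ consists of all inclusions of compact irreducible subvarieties in smooth varieties; this case is Theorem \ref{thm intro}.

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

Set $\delta(i) = \cl_{\ast}(i) - \tcl_{\ast}(i)$, and let $\delta_{p}(i)$ be its component of degree $p$.
Equality of the genera means that $\varepsilon_{\ast}\delta = 0$.

\begin{lemma}\label{lem hyperplane}
Let $i \colon X \to G_{k}(V)$ be in $\cX$, where $0 < k < \dim V$.
If $\delta_{p}(i) = 0$ for all $p > 2k$, then $\langle c_{k}(E), \delta_{2k}(i) \rangle = 0$.
\end{lemma}

\begin{proof}
Two open dense subsets of $GL(V)$ meet.
So by (X1) and (T2), there is a hyperplane $H \subset V$ such that $M = G_{k}(H)$ is transverse to $X$ in the sense of both classes.
Let $f \colon M \to G_{k}(V)$ and $j \colon M \cap X \to M$ be the inclusions.
Subtracting the two formulae (A4) and inverting $\cl^{\ast}(f) = \tcl^{\ast}(f)$, we get
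\[
\delta(j) = \cl^{\ast}(f)^{-1} \cap f^{!}\delta(i).
\]
Since $f^{!}$ lowers degrees by $2k$, we have $f^{!}\delta(i) = f^{!}\delta_{2k}(i) \in H_{0}(M)$.
Only the constant term $1$ of $\cl^{\ast}(f)^{-1}$ contributes to the cap product with such a class.
By (\ref{eq euler}),
\[
0 = \varepsilon_{\ast}\delta(j) = \varepsilon_{\ast}f^{!}\delta_{2k}(i) = \langle c_{k}(E), \delta_{2k}(i) \rangle. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $\delta(i) \neq 0$ for some $i \colon X \to G = G_{k}(V)$ in $\cX$, and choose such an $i$ with $k$ minimal.
Let $x = \delta_{2r}(i)$ be the nonzero component of highest degree.
As $G$ is connected and $\varepsilon_{\ast}\delta(i) = 0$, we have $r > 0$, and in particular $0 < k < \dim V$.
The Chern classes of $E$ generate $H^{\ast}(G)$, so there are $a_{1}, \dots, a_{s} \in \{1, \dots, k\}$ with sum $r$ such that
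\begin{equation}\label{eq nonzero}
\langle c_{a_{1}}(E) \cdots c_{a_{s}}(E), x \rangle \neq 0.
\end{equation}

Let $Z = \PP^{k-a_{1}} \times \dots \times \PP^{k-a_{s}}$, which has dimension $ks - r$.
The identity map of each factor lies in $\cX$ by (X1).
Moreover, $\delta$ vanishes on it: for $k = 1$ the factor is a point, and for $k > 1$ this follows from the minimality of $k$.
By (A1), the classes $\cl_{\ast}(\id_{Z})$ and $\tcl_{\ast}(\id_{Z})$ have a common value $z$, and its top component is $[Z]$.

Let $\phi \colon G \times Z \to G'$ be the embedding of Lemma \ref{lem tensor}, and let $i'$ be the inclusion of $\phi(X \times Z)$ in $G'$.
By (X2), (A1) and (\ref{eq push}), we have $i' \in \cX$ and
\[
\delta(i') = \phi_{\ast}(\delta(i) \times z).
\]
This class vanishes in degrees above $2r + 2(ks - r) = 2ks$, and its component of degree $2ks$ is $\phi_{\ast}(x \times [Z])$.
Now $G'$ is a Grassmannian of $ks$-planes in a space of dimension at least $s \dim V > ks$.
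Hence Lemma \ref{lem hyperplane} applies to $i'$, and together with (\ref{eq monomial}) it gives
\[
0 = \langle c_{ks}(E'), \phi_{\ast}(x \times [Z]) \rangle = \langle c_{a_{1}}(E) \cdots c_{a_{s}}(E), x \rangle.
\]
This contradicts (\ref{eq nonzero}).
\end{proof}

\begin{remark}\label{rem recursion}
Applied to a single class, the argument gives a recursion, which plays the role of the expansion in \cite[Theorem 7.1]{bw}.
Let $i \colon X \to G_{k}(V)$ be in $\cX$ with $0 < k < \dim V$, and let $a_{1}, \dots, a_{s} \in \{1, \dots, k\}$ have sum $r > 0$.
Form $Z$ and $\phi$ as above.
Let $f \colon M \to G'$ be the Grassmannian of a hyperplane, chosen transverse to $\phi(X \times Z)$, and let $j$ be the inclusion of $Y = M \cap \phi(X \times Z)$ in $M$.
Then (A1), (A4) and (\ref{eq push}) give
\begin{equation}\label{eq genus}
|\cl_{\ast}|(j) = \big\langle \cl^{\ast}(f)^{-1}, f^{!}\phi_{\ast}(\cl_{\ast}(i) \times \cl_{\ast}(\id_{Z})) \big\rangle.
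\end{equation}
The components $\cl_{2p}(i)$ with $p < r$ contribute nothing, for degree reasons.
By (\ref{eq euler}) and (\ref{eq monomial}), it follows that
\[
\Big\langle \prod_{t} c_{a_{t}}(E), \cl_{2r}(i) \Big\rangle
= |\cl_{\ast}|(j) - \sum_{p > r} \big\langle \cl^{\ast}(f)^{-1}, f^{!}\phi_{\ast}(\cl_{2p}(i) \times \cl_{\ast}(\id_{Z})) \big\rangle.
\]
This determines $\cl_{\ast}(i)$ from the top degree downwards, first for $k = 1$ and then for all $k$.
\end{remark}

\section{Other Ambient Varieties}\label{sec ambient}

A cohomology class on a smooth projective variety is called \emph{algebraic} if it is a rational linear combination of Poincar\'e duals of subvarieties.
The following statement contains Corollary \ref{cor intro}.

\begin{cor}\label{cor ambient}
Let $\cl$ and $\tcl$ be as in Theorem \ref{thm main}, and let $i \colon X \to W$ be in $\cX$, with $W$ irreducible and projective.
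Then $\langle \xi, \cl_{\ast}(i) \rangle = \langle \xi, \tcl_{\ast}(i) \rangle$ for every algebraic class $\xi \in H^{\ast}(W)$.
\end{cor}

\begin{proof}
The algebraic classes are spanned over $\QQ$ by the Chern characters of algebraic vector bundles \cite[Example 15.2.16]{fulton}.
We may thus take $\xi = \ch(F)$, where $F$ has rank $k > 0$.
Fix a closed embedding $W \subset \PP(U)$ with hyperplane class $h$.
For large $m$, the bundle $F(m-1)$ is globally generated, so it is the pullback of $E$ under a morphism $W \to G_{k}(V)$.
Compose the resulting closed embedding $W \to G_{k}(V) \times \PP(U)$ with the embedding of Lemma \ref{lem tensor} for $s = 1$.
This gives a closed embedding $\psi \colon W \to G'$ with $\psi^{\ast}E' = F(m)$.
By (\ref{eq push}) and Theorem \ref{thm main}, $\psi_{\ast}\delta(i) = 0$.
Therefore
\[
\langle \ch(F)\, e^{mh}, \delta(i) \rangle = \langle \ch(E'), \psi_{\ast}\delta(i) \rangle = 0
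\]
for all large $m$.
The left side is a polynomial in $m$, so it also vanishes at $m = 0$.
\end{proof}

\section{An Example: The $L$-Class of $X_{2,1}$}\label{sec example}

The pair given by $\cl^{\ast}(f) = L^{\ast}(\nu_{f})$ and $\cl_{\ast}(i) = i_{\ast}L_{\ast}(X)$, where $\nu_{f}$ is the normal bundle, is Gysin coherent \cite[Theorem 9.2]{bw}.
We apply Remark \ref{rem recursion} to the singular Schubert threefold
\[
X = X_{2,1} = \{P \in G_{2}(\CC^{4}) \mid P \cap F_{2} \neq 0\},
\]
where $F_{2} \subset \CC^{4}$ is a fixed plane.

Take $s = 1$ and $a_{1} = 1$, so that $Z = \PP^{1}$.
A general hyperplane in $\CC^{4} \otimes \CC^{2}$ is given by a bilinear form $\beta$ whose left kernel $K$ is a complement of $F_{2}$.
The variety $Y$ consists of the pairs $(P, \ell) \in X \times \PP^{1}$ with $\beta(P, \ell) = 0$.
The planes $P$ that occur are the sums of a line in $K$ and a line in $F_{2}$, and $P$ determines $\ell$.
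Thus $Y \cong \PP^{1} \times \PP^{1}$, which has signature zero.

Let $x_{1}, x_{2}$ be the Chern roots of $E$, let $c_{1} = x_{1} + x_{2}$, and let $h$ be the hyperplane class of $\PP^{1}$.
Since $\nu_{f} = E'|_{M}$ and $L_{\ast}(\PP^{1}) = [\PP^{1}]$, equations (\ref{eq euler}) and (\ref{eq genus}) yield
\begin{align*}
0 &= \big\langle \tanh(x_{1} + h)\tanh(x_{2} + h),\; i_{\ast}L_{\ast}(X) \times [\PP^{1}] \big\rangle \\
&= \big\langle (\tanh x_{1} + \tanh x_{2})(1 - \tanh x_{1} \tanh x_{2}),\; i_{\ast}L_{\ast}(X) \big\rangle \\
&= \langle c_{1}, i_{\ast}L_{2}(X) \rangle - \tfrac{1}{3} \langle c_{1}^{3}, i_{\ast}[X] \rangle.
\end{align*}
In the Pl\"ucker embedding, $X$ is a quadric, and $H_{2}(X)$ is generated by the class of the Schubert line $X_{1}$.
Hence $L_{2}(X_{2,1}) = \frac{2}{3}[X_{1}]$, which is the value found by Banagl in \cite[Section 4]{banagl}.

\end{document}
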